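# Exceedance times of processes with regenerative increments: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asmussen and Foss gave sufficient conditions for the conditional exceedance time of a heavy-tailed process with regenerative increments to have the same limit as for a random walk. We replace these by exact conditions. We characterize when exceedance is caused by one big cycle, in total variation. The condition is strictly weaker than subexponentiality, and it yields an explicit approximation to the law of the exceedance time. In a domain of attraction, we prove that the exceedance time has a limit law if and only if the passage time within one cycle has one, and we identify all limits. In particular, the Asmussen–Foss within-cycle condition is necessary. We also find the exact range of growth rates, and we treat cycles whose lengths and increments have infinite means.

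## 1. Setting and previous results

Let $Z$ be a càdlàg process with $Z(0)=0$. Let $0=T_0<T_1<\cdots$ be finite random times such that the cycles
$$C_n=\big(R_n,\ (Z(T_{n-1}+t)-Z(T_{n-1}))_{0\le t\le R_n}\big),\qquad R_n=T_n-T_{n-1},$$
are i.i.d. Put $S_n=Z(T_n)$, $\xi_n=S_n-S_{n-1}$, and
$$\eta_n=\sup_{0\le t\le R_n}Z(T_{n-1}+t)-S_{n-1},\qquad 
\theta_n(y)=\inf\{t\in[0,R_n]:Z(T_{n-1}+t)-S_{n-1}>y\}.$$
Thus $\eta_n\ge\xi_n^+$, and $\theta_n(y)<\infty$ exactly when $\eta_n>y$. We drop the index for a generic cycle. Write
$$\bar F(y)=P(\eta>y),\qquad k(y,t)=P(\theta(y)\le t),$$
and let $\hat\theta(y)$ have the law of $\theta(y)$ given $\eta>y$. The function $k$ is nonincreasing in $y$ and nondecreasing in $t$.

**Throughout, $\eta$ is unbounded and $M=\sup_tZ(t)$ is a.s. finite.** This forces $S_n\to-\infty$. For $x\ge0$ let
$$\psi(x)=P(M>x),\qquad \tau=\inf\{t:Z(t)>x\},\qquad \nu=\inf\{n:S_{n-1}+\eta_n>x\}.$$
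Let $P_x=P(\cdot\mid M>x)$. On $\{M>x\}$ we have $\tau=T_{\nu-1}+\theta_\nu(x-S_{\nu-1})$.

By *finite drift* we mean $a=-E\xi\in(0,\infty)$ and $E\eta<\infty$. In that case put $I(x)=\int_x^\infty\bar F(y)\,dy$. If also $\mu=ER<\infty$, put $c=\mu/a$.

Limits are as $x\to\infty$ unless stated otherwise. A positive nonincreasing function $f$ is *long-tailed* if $f(x+1)\sim f(x)$. It is *subexponential* if $1\wedge f$ is a subexponential tail.

If $I(x+ue(x))/I(x)$ converges for $u>0$ to the tail of a nondegenerate law, then, after multiplying $e$ by a constant, there is $\gamma\ge0$ with
$$\frac{I(x+ue(x))}{I(x)}\to\bar G(u):=(1+\gamma u)^{-1/\gamma}\qquad\text{whenever }1+\gamma u>0. \tag{G}$$
For $\gamma=0$ read $\bar G(u)=\exp(-u)$; see [BH] and [EKM, §3.4]. Let $W\ge0$ have tail $\bar G$.

**The Asmussen–Foss theorem** [AF, Theorem 1.3] assumes finite drift, $\mu<\infty$, and the following:

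1. $I$ is subexponential.
2. $P(\xi>x)\sim P(\eta>x)$.
3. (G) holds, $e\uparrow\infty$, and $e(x+e(x))=O(e(x))$.
4. $P(\theta(x)>\varepsilon e(x)\mid\xi>x)\to0$ for all $\varepsilon>0$.

Its conclusion is $\tau/e(x)\Rightarrow cW$ under $P_x$. Given 2, condition 4 says that $\hat\theta(x)/e(x)\to0$ in probability. For regularly varying tails, [AF, Corollary 7.1] also gives sufficient conditions for other limits. To my knowledge these are the best results on $\tau$ for general regenerative increments.

The other relevant results are these.

- Palmowski and Zwart [PZ], improving [ASS], proved $\psi\sim I/a$ under finite drift and condition 1 alone. See [AG, HTW] for related sufficient conditions. For random walks, Korshunov [K1] proved that condition 1 is necessary.
- For random walks, conditional limit theorems and total variation approximations are in [AK, BL]. Tail asymptotics with infinite mean are in [DFK].
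- Doney, Klüppelberg and Maller [DKM] obtained local and functional limit theorems for Lévy processes, allowing infinite mean.
- Finite-horizon asymptotics with uniformly small relative error are known for compound renewal and Lévy processes [K2, FKP].

The results below concern arbitrary cycles, in which the large rise may take a long time. They do not include the local and relative-error refinements known for those special processes.

## 2. Results

### One big cycle

Define a law $\mathbb Q_x$ for an index and a sequence of cycles as follows. Choose $n\ge1$ with probability proportional to $\bar F(x+an)$. Then take independent cycles, with the $n$th conditioned on $\eta_n>x+an$ and all others unconditioned.

**Theorem 1.** *Assume finite drift. The following are equivalent.*

*(a) $\psi(x)\sim I(x)/a$.*

*(b) $I$ is long-tailed and*
$$\lim_{A\to\infty}\limsup_{x\to\infty}\frac1{I(x)}\int_A^{x-A}I(x-y)\,P(\xi>y)\,dy=0. \tag{S}$$

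*(c) The total variation distance between $\mathbb Q_x$ and the $P_x$-law of $(\nu,C_1,C_2,\dots)$ tends to $0$.*

*If $\mu<\infty$, they are also equivalent to*

*(d) $\sup_t|P(\tau\le t)-J(x,t)/a|=o(I(x))$, where $J(x,t)=\int_0^\infty k(x+y,t-cy)\,dy$.*

*These conditions hold whenever $I$ is subexponential.*

To interpret (d), let $Y$ have density $\bar F(x+y)/I(x)$ on $y>0$. Given $Y=y$, let $\tau^*$ have the law of $cy+\hat\theta(x+y)$. Then $P(\tau^*\le t)=J(x,t)/I(x)$, so
$$\sup_t\big|P_x(\tau\le t)-P(\tau^*\le t)\big|\to0. \tag{1}$$
This needs none of conditions 2–4, and (b) is strictly weaker than condition 1 (Section 8).

### All limit laws

Under (G), call a pair of functions $b>0$, $d$ *admissible* if $e(x)/b(x)\to\lambda\in[0,\infty)$ and
$$\frac{b(x+ue(x))}{b(x)}\to B(u)>0,\qquad \frac{d(x+ue(x))-d(x)}{b(x)}\to D(u)$$
locally uniformly in $u\ge0$, with $B$ and $D$ continuous. We will see that $(e,0)$ is always admissible, with $B(u)=1+\gamma u$.

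**Theorem 2.** *Assume finite drift, $\mu<\infty$, Theorem 1(b), and (G). Let $(b,d)$ be admissible. Then $(\tau-d(x))/b(x)$ converges in $P_x$-law to a real random variable $\Lambda$ if and only if $(\hat\theta(x)-d(x))/b(x)$ converges in law to a real random variable $\Theta$. In that case*
$$\Lambda\overset{d}{=}c\lambda W+D(W)+B(W)\Theta,\qquad W,\Theta\text{ independent}. \tag{2}$$

*In particular, every limit of $\tau/e(x)$ has the form $cW+(1+\gamma W)\Theta$ with $\Theta\ge0$, and*
$$\tau/e(x)\Rightarrow cW\quad\Longleftrightarrow\quad\hat\theta(x)/e(x)\to0\text{ in probability}. \tag{3}$$
*If $e$ is nondecreasing, every law on $[0,\infty)$ occurs as the law of this $\Theta$ for some process with $\mu<\infty$ and the given law of $(\xi,\eta)$.*

### Growth rates

**Theorem 3.** *Assume finite drift, $\mu<\infty$, Theorem 1(b), and (G). Let $\varphi$ be positive and nondecreasing.*

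*(i) $\bar F(x)\tau\to0$ in $P_x$-probability.*

*(ii) If $\liminf_xP_x(\tau>\varphi(x))>0$, then $E\varphi(\eta)<\infty$.*

*(iii) If $E\varphi(\eta)<\infty$, some process with $\mu<\infty$ and the same law of $(\xi,\eta)$ has $\tau/\varphi(x)\to\infty$ in $P_x$-probability.*

Section 7 of [AF] gives the bound $O(1/\bar F(x))$ and describes it as attainable. Part (i) shows that it is not attained. The construction given there has $\mu=\infty$ when $\varphi=1/\bar F$.

### No moment assumptions

For Borel sets $\Gamma\subset[0,\infty)$ put $U(\Gamma)=\sum_{n\ge0}P(-S_n\in\Gamma)$, and let
$$H(x)=\int_{[0,\infty)}\bar F(x+z)\,U(dz)=E\,U[0,\eta-x).$$
Let $\sigma=\inf\{n:S_n>0\}$, and let $Q(dy)=P(\sigma<\infty,S_\sigma\in dy)$ be the ladder height law.

Let $m$ be the product of counting measure on $\{1,2,\dots\}$ and the law of $(C_1,C_2,\dots)$. Consider the following sets of pairs (index $n$, cycle sequence):
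$$\mathcal A_x=\{\nu=n\},\qquad\mathcal D_x=\{S_{n-1}\le0,\ S_{n-1}+\eta_n>x\}.$$
Their measures are $\psi(x)$ and $H(x)$. The normalized restriction $m(\cdot\mid\mathcal A_x)$ is the $P_x$-law of $(\nu,C_1,C_2,\dots)$.

**Theorem 4.** *$H$ is finite. If $H$ is long-tailed, the following are equivalent.*

*(i) $\psi\sim H$.*

*(ii) $\displaystyle\lim_{A\to\infty}\limsup_{x\to\infty}\frac1{H(x)}\int_{(A,x-A]}H(x-y)\,Q(dy)=0$.*

*(iii) $d_{TV}\big(m(\cdot\mid\mathcal A_x),m(\cdot\mid\mathcal D_x)\big)\to0$.*

*They hold whenever $H$ is subexponential.*

For the last theorem suppose that, as $n\to\infty$,
$$\big(-S_n/s(n),\ T_n/r(n)\big)\Rightarrow(X,V)\in(0,\infty)^2. \tag{4}$$
Here $s$ and $r$ are continuous, strictly increasing, and regularly varying with indices $1/\beta$ and $1/\kappa$, where $\beta,\kappa\in(0,1]$. This allows constant limits and dependent positive stable limits.

For this theorem only, define $e,g,\gamma$ by assuming one of the following.

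- $\bar F$ is regularly varying with index $-\alpha<-\beta$. Put $e(x)=x$, $g(u)=(1+u)^{-\alpha}$, $\gamma=1$.
- $\bar F(x+ue(x))/\bar F(x)\to g(u)=\exp(-u)$ for all real $u$, where $e(x)\to\infty$, and $H$ is subexponential. Put $\gamma=0$.

Set $n(x)=s^{-1}(e(x))$, $b(x)=r(n(x))$, and $\rho=\beta/\kappa$.

**Theorem 5.** *Under these assumptions $EX^{-\beta}<\infty$ and*
$$\psi(x)\sim \beta\,EX^{-\beta}\Big(\int_0^\infty w^{\beta-1}g(w)\,dw\Big)\,n(x)\bar F(x).$$
*If $\hat\theta(x)/b(x)\Rightarrow\Theta$, then under $P_x$*
$$\tau/b(x)\Rightarrow(\tilde W/\tilde X)^\rho\,\tilde V+(1+\gamma\tilde W)^\rho\,\Theta .$$
*Here $\tilde W$, $(\tilde X,\tilde V)$ and $\Theta$ are independent, $\tilde W$ has density proportional to $w^{\beta-1}g(w)$ on $(0,\infty)$, and $(\tilde X,\tilde V)$ has the law of $(X,V)$ weighted by $X^{-\beta}/EX^{-\beta}$.*

*Moreover, $\tau/b(x)\Rightarrow(\tilde W/\tilde X)^\rho\tilde V$ if and only if $\hat\theta(x)/b(x)\to0$ in probability.*

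The case $R=1$, $\Theta=0$ gives the limit laws for the passage time in [DKM].

We prove Theorem 4 first. The letter $C$ without an index denotes a constant that may change from line to line. We use the elementary identity
$$d_{TV}\big(m(\cdot\mid\mathcal A),m(\cdot\mid\mathcal B)\big)=1-\frac{m(\mathcal A\cap\mathcal B)}{m(\mathcal A)\vee m(\mathcal B)}. \tag{5}$$

## 3. Proof of Theorem 4

Since $S$ is transient,
$$\Omega(z):=\sup_{y\in\mathbb R}\sum_{n\ge0}P(y\le-S_n\le y+z)<\infty\qquad(z\ge0).$$

**Step 1: direct crossings.** Call $n$ a *direct crossing* if $S_{n-1}\le0$ and $S_{n-1}+\eta_n>x$. Their expected number is $H(x)$.

After any stopping time of the cycle sequence, the conditional probability of a further direct crossing is at most $\psi(x)$. To see this, wait until $S\le0$; the process restarted then must exceed $x$. By iteration, when $\psi(x)<1$, the conditional expected number of further direct crossings is at most $\psi(x)/(1-\psi(x))$.

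Apply this at times $0$ and $\nu$. No direct crossing precedes $\nu$, so
$$H(x)\le\frac{\psi(x)}{1-\psi(x)},\qquad 0\le H(x)-m(\mathcal A_x\cap\mathcal D_x)\le\frac{\psi(x)^2}{1-\psi(x)}. \tag{6}$$
Thus $H(x)$ is finite for large $x$. It is finite for all $x$ because $H(x-z)\le H(x)+\Omega(z)$. By (5) and (6), (i) and (iii) are equivalent.

From now on $H$ is long-tailed. Since $H(x-z)\ge U[0,z]\bar F(x)$ and $U[0,\infty)=\infty$, we get
$$\bar F(x)=o(H(x)). \tag{7}$$

**Step 2: the walk before $\sigma$.** Put $p=P(\sigma<\infty)<1$ and
$$U_0(\Gamma)=\sum_{n\ge0}P(\sigma>n,\ -S_n\in\Gamma),\qquad H_0(x)=E\,U_0[0,\eta-x)\le H(x).$$
Decomposing the walk at its ascending ladder epochs gives
$$U[0,z)=\sum_{j\ge0}\int U_0[y,y+z)\,Q^{*j}(dy).$$
We have $U_0[y,y+z)\ge U_0[0,z)-U_0[0,y)$ and $U_0[0,\infty)=E\sigma=\infty$. Fatou's lemma gives $\liminf_{z\to\infty} U[0,z)/U_0[0,z)\ge1/(1-p)$.

Hence, for each $\varepsilon>0$, we have $U_0[0,z)\le(1-p+\varepsilon)U[0,z)+C_\varepsilon$ for all $z>0$. With (7), this yields
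$$\limsup H_0(x)/H(x)\le1-p. \tag{8}$$
Also, for $y\ge0$ and $h>0$,
$$Q(y,y+h]=E\,U_0[\xi-y-h,\xi-y)\le\Omega(h)P(\xi>y). \tag{9}$$
In particular, $Q(x-A,x]=o(H(x))$ for fixed $A$.

**Step 3: (ii) implies (i).** Separating the cases $\nu\le\sigma$ and $\nu>\sigma$ gives
$$\psi(x)\le H_0(x)+\int_{(0,x]}\psi(x-y)\,Q(dy).$$
Let $f=\psi/H$ and $f^*(x)=\sup_{[0,x]}f<\infty$. Let $\delta_A(x)$ be the ratio in (ii). Split the integral at $A$ and $x-A$. By (8), (9) and long-tailedness,
$$f(x)\le1-p+o(1)+(p+o(1))f(x-A)+\delta_A(x)f^*(x). \tag{10}$$
Choose $A$ with $p+\limsup_x\delta_A(x)<1$. Then $f(x)\le2+qf^*(x)$ for some $q<1$ and all $x\ge x_0$. So $f^*(x)\le f^*(x_0)\vee\frac2{1-q}$, and $f$ is bounded.

Let $x\to\infty$ and then $A\to\infty$ in (10). This gives $\limsup f\le1-p+p\limsup f$, so $\limsup f\le1$. The lower bound is in (6).

**Step 4: (i) implies (ii).** Consider the event that $\sigma<\infty$, $A<S_\sigma\le x-A$, and $Z$ exceeds $x$ after $T_\sigma$. Its probability is $\int_{(A,x-A]}\psi(x-y)Q(dy)$. We cover it by three cases.

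- If $\nu\le\sigma$, the process restarted at $T_\sigma$ must also exceed $A$. This case has probability at most $\psi(x)\psi(A)$.
- The case of a direct crossing after $\sigma$ has probability at most $Q(A,\infty)\psi(x)$, by Step 1.
- The case that $\nu$ is finite but is not a direct crossing has probability at most $\psi(x)-m(\mathcal A_x\cap\mathcal D_x)$. This is $o(\psi(x))$ by (i) and (6).

By (i), $H\le C\psi$ on $[0,\infty)$. Therefore $\limsup_x\delta_A(x)\le C(\psi(A)+Q(A,\infty))$, which tends to $0$.

**Step 5: subexponential $H$.** A subexponential $H$ is long-tailed and satisfies (ii) with $Q(dy)$ replaced by $|dH(y)|$ [FKZ, Chapter 3]. We have $Q(y,\infty)\le H_0(y)\le H(y)$. Integrating the nondecreasing function $y\mapsto\mathbf 1_{\{y>A\}}H((x-y)\vee A)$ against both measures gives, for $x>2A$,
$$\int_{(A,x-A]}H(x-y)\,Q(dy)\le\int_{(A,x-A]}H(x-y)\,|dH(y)|+H(A)H(x-A).$$
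This proves (ii). ∎

## 4. Proof of Theorem 1

**Step 1: an equilibrium inequality.** We refine the equilibrium argument used for random walks in [FKZ, Chapter 5]. Write $M=\eta\vee(\xi+M')$, where $M'$ is a copy of $M$ independent of the first cycle. Put $\Delta=(M\vee x)-(M'\vee x)$.

Since $\xi\le M-M'\le\eta$, the difference $M-M'$ is integrable. Truncate both terms of $\Delta$ at a level $K$ and let $K\to\infty$. Dominated convergence gives $E\Delta=0$.

On $\{M'\le x\}$ we have $\Delta\ge(\eta-x)^+$. On $\{M'>x\}$ we have $\Delta\ge\xi+(x-M'-\xi)^+$. Fix $\delta>0$ with $P(\xi\le-2\delta)>0$. Taking expectations gives
$$a\psi(x)\ge I(x)(1-\psi(x))+\delta P(\xi\le-2\delta)\big(\psi(x)-\psi(x+\delta)\big). \tag{11}$$
Thus $\liminf a\psi/I\ge1$ always. If (a) holds, (11) forces $\psi(x)-\psi(x+\delta)=o(\psi(x))$. So (a) implies that $I$ is long-tailed.

**Step 2: (a) and (b) are equivalent.** By Step 1 we may assume that $I$ is long-tailed. Then $\bar F(x)\le I(x-1)-I(x)=o(I(x))$.

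The renewal theorem gives $U[0,z)\sim z/a$ [F, XI.9]. Hence $|H-I/a|\le\varepsilon I+C_\varepsilon\bar F$ for each $\varepsilon>0$, and so $H\sim I/a$. By Theorem 4, it remains to show that (S) is equivalent to condition (ii) there.

By duality, $U_0$ is the renewal measure of the weak descending ladder heights, which have finite mean [F, XII.2]. By Blackwell's theorem, in its lattice or nonlattice form, there are $h,c_0>0$ with $U_0[z,z+h)\ge c_0$ for all $z\ge0$. So (9) gives
$$c_0P(\xi>y+h)\le Q(y,y+h]\le\Omega(h)P(\xi>y).$$
On $[0,\infty)$ we also have $H\asymp I$ and $I(z-2h)\le CI(z)$. Cut the integrals in (S) and (ii) into intervals of length $h$. Each is then at most a constant times the other with $A$ replaced by $A-2h$. This proves the equivalence.

If $I$ is subexponential, so is $H\sim I/a$, and (a) follows from Theorem 4.

**Step 3: (c) and (d) each imply (a).** We have $\mathbb Q_x=m(\cdot\mid\mathcal B_x)$, where $\mathcal B_x=\{\eta_n>x+an\}$, and
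$$m(\mathcal B_x)=\sum_{n\ge1}\bar F(x+an)\le I(x)/a.$$
By (5), (c) implies $\psi(x)\sim m(\mathcal B_x)$. Together with (11), this gives (a). Letting $t\to\infty$ in (d) also gives (a).

**Step 4: (a) implies (c).** We use typical-path events, as in [AF, PZ]. Fix $\varepsilon\in(0,1/2)$ and put $l_n^\pm=(1\pm\varepsilon)n\pm L$. Let $E_n$ be the event that
$$\sup_{t\le T_n}Z(t)\le L,\qquad -S_n/a\in[l_n^-,l_n^+],\qquad T_n/\mu\in[l_n^-,l_n^+].$$
Omit the last requirement if $\mu=\infty$. By the strong law and finiteness of $M$, we can choose $L\ge1$ with $P(E_n)\ge1-\varepsilon$ for all $n\ge0$.

For $x\ge L$, the event $E_n\cap\{\eta_{n+1}>x+al_n^+\}$ implies both $\nu=n+1$ and $\eta_{n+1}>x+a(n+1)$. The probabilities of these events sum to at least
$$(1-\varepsilon)\sum_{n\ge0}\bar F(x+al_n^+)\ge\frac{1-\varepsilon}{1+\varepsilon}\,\frac{I(x+aL)}a. \tag{12}$$
Since $I$ is long-tailed and $\varepsilon$ is arbitrary, $m(\mathcal A_x\cap\mathcal B_x)\ge(1-o(1))I(x)/a$. Now (5) gives (c).

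**Step 5: (a) implies (d).** By (a) and (12),
$$\mathcal E(x):=\sum_{n\ge0}P(E_n^c,\ \nu=n+1)\le(2\varepsilon+o(1))I(x)/a.$$
Put $f_t(v)=k(x+av,t-\mu v)$. This function is nonincreasing in $v\in\mathbb R$, is bounded by $\bar F(x+av)$, and satisfies $\int_0^\infty f_t=J(x,t)/a$.

Let $x\ge L$. On $E_n$, the conditional probability of $\{\nu=n+1,\tau\le t\}$ given the first $n$ cycles is $k(x-S_n,t-T_n)$. It lies between $f_t(l_n^+)$ and $f_t(l_n^-)$. Summing over $n$ and comparing sums with integrals gives
$$\frac{1-\varepsilon}{1+\varepsilon}\frac{J(x,t)}a-L\bar F(x)\le P(\tau\le t)\le\frac{J(x,t)}{a(1-\varepsilon)}+(1+2L)\bar F(x-aL)+\mathcal E(x).$$
We have $J(x,t)\le I(x)$ and $\bar F(x-aL)=o(I(x))$. Letting $x\to\infty$ and then $\varepsilon\to0$ proves (d). ∎

## 5. Proof of Theorem 2

**Consequences of (G).** The functions $u\mapsto I(x+ue(x))/I(x)$ are convex and have a differentiable limit. So their right derivatives converge locally uniformly. With $g=-\bar G'$ we obtain, locally uniformly on $\{1+\gamma u>0\}$,
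$$e(x)\sim\frac{I(x)}{\bar F(x)},\qquad\frac{\bar F(x+ue(x))}{\bar F(x)}\to g(u),\qquad\frac{e(x+ue(x))}{e(x)}\to1+\gamma u. \tag{13}$$
Thus $(e,0)$ is admissible, and the hypothesis $e(x+e(x))=O(e(x))$ of [AF] is automatic.

Since $\bar F=o(I)$, we have $e(x)\to\infty$, and hence $\bar F(x+1)\sim\bar F(x)$. Applying (G) with a fixed $u<0$ shows that $x+ue(x)\to\infty$, so $e(x)=O(x)$.

Neither (G) nor admissibility changes when $e$ is replaced by an asymptotically equivalent function. We may therefore take $e$ continuous, for instance $e(x)=I(x)/(I(x)-I(x+1))$.

**Sufficiency.** Suppose $(\hat\theta(x)-d(x))/b(x)\Rightarrow\Theta$. For later use, allow $\Theta$ to take values in $[-\infty,\infty]$.

By (13), the density of $Y/e(x)$ converges to $g$ pointwise, and hence in $L^1$ by Scheffé's lemma. Given $Y=ue(x)$, admissibility gives
$$\frac{\tau^*-d(x)}{b(x)}\Rightarrow c\lambda u+D(u)+B(u)\Theta.$$
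Integrating over $u$ and using (1) proves convergence to (2).

**Necessity.** We use a two-variable form of the monotone density argument. For $v>0$,
$$J(x,t)-J(x+v,t-cv)=\int_0^vk(x+y,t-cy)\,dy.$$
The integrand is nonincreasing in $y$, so
$$k(x+v,t-cv)\le\frac{J(x,t)-J(x+v,t-cv)}v\le k(x,t). \tag{14}$$

Suppose $(\tau-d(x))/b(x)\Rightarrow\Lambda$. Let $L_x$ be the distribution function of $(\hat\theta(x)-d(x))/b(x)$. Fix $h>0$ and $z\in\mathbb R$. In (14) take
$$v=he(x),\qquad x'=x+v,\qquad t=d(x)+zb(x).$$
Then $t-cv=d(x')+z_{h,x}b(x')$, where
$$z_{h,x}\to z_h:=\frac{z-c\lambda h-D(h)}{B(h)}.$$
Divide (14) by $\bar F(x)$. The right side becomes $L_x(z)$, and the left side becomes $(g(h)+o(1))L_{x'}(z_{h,x})$. If neither $z$ nor $z_h$ is an atom of $\Lambda$, then (1), (G) and (13) show that the middle term converges to
$$\frac{P(\Lambda\le z)-\bar G(h)P(\Lambda\le z_h)}h.$$
Since $e$ is continuous, $x'$ runs through all sufficiently large reals. Hence
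$$g(h)\limsup_xL_x(z')\le\liminf_xL_x(z)\qquad\text{for every }z'<z_h.$$

For $z$ outside a countable set, this applies to all $h=1/j$ with $j\ge1$. As $j\to\infty$, we have $g(h)\to1$ and $z_h\to z$. Using monotonicity to remove the exceptional set, we get
$$\limsup_xL_x(z')\le\liminf_xL_x(z)\qquad\text{for all }z'<z.$$
So $L_x$ converges at every continuity point of the monotone function $\liminf_xL_x$. This is weak convergence on $[-\infty,\infty]$ to some $\Theta$. The sufficiency part now gives (2). Since $\Lambda$ is finite, so is $\Theta$.

**The case $(b,d)=(e,0)$.** Here $\Theta\ge0$. The variable $cW+(1+\gamma W)\Theta$ dominates $cW$, so it has the same law only if $\Theta=0$ a.s. This proves (3).

**Realizing a given $\Theta$.** If $e$ is nondecreasing, replace it by the continuous equivalent function $\int_x^{x+1}e$. Since $e(x)=O(x)$ and $E\eta<\infty$, there is a continuous $w\uparrow\infty$ with $w(0)=0$ and $E[w(\eta)e(\eta)]<\infty$.

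Take $\Theta\ge0$ independent of $(\xi,\eta)$, and put
$$\phi(y)=(\Theta\wedge w(y))\,e(y)+\frac y{1+y}.$$
Let the cycle follow $\phi^{-1}$ until it reaches height $\eta$, and then move linearly to $\xi$ in one time unit. Then $\mu<\infty$ and $\theta(y)=\phi(y)$ for $0\le y<\eta$. Hence $\hat\theta(y)/e(y)\Rightarrow\Theta$. ∎

## 6. Proof of Theorem 3

A finite $\theta(y)$ is at most $R$. So, for fixed $K>0$ and all $t>0$,
$$P(\tau^*>cKe(x)+t)\le P(Y>Ke(x))+\frac{Ke(x)P(R>t)}{I(x)}.$$
By (1) and (13), uniformly in $t>0$,
$$P_x(\tau>cKe(x)+t)\le\bar G(K)+o(1)+2K\,\frac{P(R>t)}{\bar F(x)}. \tag{15}$$

**(i)** Take $t=\varepsilon/\bar F(x)$. The last term of (15) tends to $0$ because $ER<\infty$. Also $e(x)\bar F(x)\sim I(x)\to0$. Now let $K\to\infty$.

**(ii)** We may assume that $\varphi$ is unbounded. Choose $K$ with $\bar G(K)<\liminf P_x(\tau>\varphi(x))$. Choose $C$ with $2cKe(x)\le Cx$ for large $x$.

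There is $\delta\in(0,1)$ such that, for each large $x$, either $\varphi(x)\le Cx$ or $P(2R>\varphi(x))\ge\delta\bar F(x)$. This follows from (15) with $t=\varphi(x)/2$. In both cases the integrable variable $R'=2R+C\eta$ satisfies
$$P(R'>\varphi(x))\ge\delta\bar F(x)\ge\tfrac\delta2P(\eta\ge x).$$
For large $t$, take the supremum over all $x$ with $\varphi(x)>t$. This gives $P(R'>t)\ge\frac\delta2P(\varphi(\eta)>t)$, so $E\varphi(\eta)<\infty$.

**(iii)** Choose a positive $w\uparrow\infty$ with $E[w(\eta)\varphi(\eta)]<\infty$. Let the cycle stay at $0$ for time $w(\eta)\varphi(\eta)$. It then moves linearly to $\eta$ and on to $\xi$, taking one time unit for each move.

The hypotheses still hold. By Theorem 1(c), $P_x(\eta_\nu>x)\to1$. On that event $\tau\ge w(x)\varphi(x)$. ∎

## 7. Proof of Theorem 5

Write $N=s^{-1}$, which is regularly varying with index $\beta$, and abbreviate $n(x)$ to $n$. We use standard properties of regular variation and of the Gumbel domain [R, Chapters 0–1]. Locally uniformly in $u\ge0$,
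$$g_x(u):=\frac{\bar F(x+ue(x))}{\bar F(x)}\to g(u),\qquad\frac{e(x+ue(x))}{e(x)}\to1+\gamma u.$$
Consequently $b(x+ue(x))/b(x)\to(1+\gamma u)^\rho$ locally uniformly.

There are also $\alpha'>\beta'>\beta$ such that, for all large $x$ and all $u\ge1$,
$$g_x(u)\le Cu^{-\alpha'},\qquad N(ue(x))\le Cu^{\beta'}n. \tag{16}$$
These are Potter's bounds, except for the first bound in the Gumbel case. There we use the representation $\bar F(x)=c(x)\exp(-\int^x1/e_0)$, where $c(x)$ has a positive limit, $e_0\sim e$, and $e_0'\to0$. It gives $g_x(u)\le C_\varepsilon(1+u)^{-1/\varepsilon}$ for every $\varepsilon>0$ and large $x$.

**Step 1: occupation bounds.** Let $q_K(z)$ be the probability that $-S_j\le z$ for some $j\ge\lfloor KN(z)\rfloor$. By the Markov property,
$$q_K(z)\le P(-S_{\lfloor KN(z)\rfloor}\le2z)+\psi(z).$$
By (4), $\limsup_{z\to\infty}q_K(z)\le P(K^{1/\beta}X\le2)$, which tends to $0$ as $K\to\infty$.

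Start the walk at its first visit to an interval of length $z$. The first $\lfloor KN(z)\rfloor$ times contribute at most $KN(z)$ visits. A later visit has probability at most $q_K(z)$. Thus $\Omega(z)\le KN(z)+q_K(z)\Omega(z)$.

Taking one large $K$ gives the first bound below for large $z$. The second holds for every $K$ by the strong Markov property:
$$\Omega(z)\le CN(z),\qquad\sum_{j\ge\lfloor KN(z)\rfloor}P(0\le-S_j\le z)\le q_K(z)\Omega(z). \tag{17}$$

**Step 2: convergence on bounded time ranges.** Let $f:[0,\infty)\to[0,1]$ be continuous. For $u,t\ge0$ put
$$\Phi_x(u,t)=g_x(u)\,Ef\big(t+\hat\theta(x+ue(x))/b(x)\big),$$
and put $\Phi_x=0$ for $u<0$. Let $\Sigma_f(x)$ be the $m$-integral over $\mathcal D_x$ of $f\big((T_{j-1}+\theta_j(x-S_{j-1}))/b(x)\big)$, where $j$ is the index. Then $\Sigma_1=H$, and independence of the cycles gives
$$\frac{\Sigma_f(x)}{n\bar F(x)}=\int_0^\infty E\,\Phi_x\Big(\frac{-S_{\lfloor nv\rfloor}}{e(x)},\frac{T_{\lfloor nv\rfloor}}{b(x)}\Big)\,dv. \tag{18}$$

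Assume that $f=1$ or that $\hat\theta(x)/b(x)\Rightarrow\Theta$. If $(u_x,t_x)\to(u,t)$ with $u>0$, then
$$\Phi_x(u_x,t_x)\to\Phi(u,t):=g(u)\,Ef(t+(1+\gamma u)^\rho\Theta).$$
For $f=1$ read $\Phi(u,t)=g(u)$. By (4) and the extended continuous mapping theorem, the integrand in (18) converges to $E\Phi(v^{1/\beta}X,v^{1/\kappa}V)$ for each $v>0$. It is bounded by $1$, so the integrals over $[0,K]$ converge.

**Step 3: the range $v>K$.** Fix $A\ge1$. By (16) and (17), the terms with $-S_{\lfloor nv\rfloor}>Ae(x)$ contribute at most
$$\frac1n\sum_{i\ge0}g_x(2^iA)\,\Omega(2^iAe(x))\le CA^{\beta'-\alpha'}.$$
Since $N(Ae(x))\sim A^\beta n$, (17) bounds the remaining terms with $v>K$ by
$$CA^\beta\,q_{K/(2A^\beta)}(Ae(x))$$
for large $x$. Let $x\to\infty$, then $K\to\infty$, then $A\to\infty$. Both contributions vanish.

So (18) converges to the finite limit $\int_0^\infty E\Phi(v^{1/\beta}X,v^{1/\kappa}V)\,dv$. Substituting $w=v^{1/\beta}X$ turns this into
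$$\beta\int_0^\infty w^{\beta-1}g(w)\,E\Big[X^{-\beta}f\big((w/X)^\rho V+(1+\gamma w)^\rho\Theta\big)\Big]dw, \tag{19}$$
with $\Theta$ independent of $(X,V)$.

Taking $f=1$ gives $EX^{-\beta}<\infty$ and the stated asymptotic formula with $H$ in place of $\psi$. In the regularly varying case it shows that $H$ is regularly varying, hence subexponential. So Theorem 4 applies in both cases. It gives $\psi\sim H$ and
$$E_xf(\tau/b(x))-\Sigma_f(x)/\Sigma_1(x)\to0.$$
Together with (19), this proves the limit law.

**Step 4: the converse.** Suppose $\hat\theta(x)/b(x)$ does not tend to $0$ in probability. Then there are $\varepsilon>0$ and $\ell<1$ with $k(x,\varepsilon b(x))\le\ell\bar F(x)$ along a sequence $x\to\infty$.

Take $f(t)=t/(1+t)$. Since $k$ is nonincreasing in its first argument, along this sequence and for $u\ge0$,
$$\Phi_x(u,t)\ge g_x(u)f(t)+(g_x(u)-\ell)^+\big(f(t+\varepsilon)-f(t)\big).$$
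We have $g(u)>\ell$ near $0$. Fatou's lemma in (18) therefore gives, along the sequence,
$$\liminf E_xf(\tau/b(x))>Ef\big((\tilde W/\tilde X)^\rho\tilde V\big).$$
So $\tau/b(x)$ does not converge in law to $(\tilde W/\tilde X)^\rho\tilde V$. ∎

## 8. Examples

**Beyond subexponentiality.** Let $I=\exp(-q)$, where $q(0)=0$ and $q$ has slope $1/j$ on $[x_j,x_{j+1})$. Take $x_1=0$ and $x_{j+1}=2x_j+j^2\exp q(x_j)$. Then $\bar F=q'I$ is a distribution tail with mean $1$, $I$ is long-tailed, and (G) holds with $e=1/q'$ and $\gamma=0$.

For $x=x_{j+1}$ and $x_j\le y\le x-x_j$, we have $q(y)+q(x-y)-q(x)\le q(x_j)$. Hence
$$\int_{x_j}^{x-x_j}I(x-y)\bar F(y)\,dy\ge jI(x),$$
so $I$ is not subexponential.

If $\xi=-1$, then (S) holds and Theorems 1–3 apply. If $\xi=\eta-2$, then (S) fails, although $a$ and the law of $\eta$ are the same. So no condition on $a$ and $I$ alone can replace Theorem 1(b).

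**Outside every domain of attraction in (G).** Let $\bar F(x)\sim1/(x\log^2x)$. Then $I(x)\sim1/\log x$ is subexponential, but (G) fails. Assume finite drift, $\mu<\infty$, and tightness of $\hat\theta(y)/y$ as $y\to\infty$.

Here $Y/x\to\infty$ in probability, and $\tau^*/(x+Y)$ is bounded away from $0$ and $\infty$ in probability. Since $P(x+Y>x^u)=I(x^u)/I(x)$, (1) gives
$$P_x(\tau>x^u)\to1/u\qquad(u>1).$$

**A fluid model.** In [AF, Example 6.3], a cycle falls at unit rate for a fixed time $a_1$. It then rises at unit rate for a random time with mean $a_2<a_1$. Only the order of $\tau$ is given there.

Here $\hat\theta(y)=y+2a_1$ and $c=(a_1+a_2)/(a_1-a_2)$. If $I$ is subexponential and satisfies (G), Theorem 2 with $b=e$ and $d(x)=x$ gives
$$\frac{\tau-x}{e(x)}\Rightarrow\frac{2a_1}{a_1-a_2}\,W.$$

## References

- [AF] S. Asmussen, S. Foss, On exceedance times for some processes with dependent increments. *J. Appl. Probab.* 51 (2014). Statements and numbering refer to arXiv:1205.5793.
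- [AG] V. Araman, P. Glynn, Tail asymptotics for the maximum of perturbed random walk. *Ann. Appl. Probab.* 16 (2006).
- [AK] S. Asmussen, C. Klüppelberg, Large deviations results for subexponential tails, with applications to insurance risk. *Stochastic Process. Appl.* 64 (1996).
- [ASS] S. Asmussen, H. Schmidli, V. Schmidt, Tail probabilities for non-standard risk and queueing processes with subexponential jumps. *Adv. Appl. Probab.* 31 (1999).
- [BH] A. Balkema, L. de Haan, Residual life time at great age. *Ann. Probab.* 2 (1974).
- [BL] J. Blanchet, J. Liu, Efficient simulation and conditional functional limit theorems for ruinous heavy-tailed random walks. arXiv:1006.2808.
- [DFK] D. Denisov, S. Foss, D. Korshunov, Tail asymptotics for the supremum of a random walk when the mean is not finite. *Queueing Syst.* 46 (2004).
- [DKM] R. Doney, C. Klüppelberg, R. Maller, Passage time and fluctuation calculations for subexponential Lévy processes. *Bernoulli* 22 (2016).
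- [EKM] P. Embrechts, C. Klüppelberg, T. Mikosch, *Modelling Extremal Events*. Springer, 1997.
- [F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.
- [FKP] S. Foss, D. Korshunov, Z. Palmowski, Maxima over random time intervals for heavy-tailed compound renewal and Lévy processes. arXiv:2303.17315.
- [FKZ] S. Foss, D. Korshunov, S. Zachary, *An Introduction to Heavy-Tailed and Subexponential Distributions*, 2nd ed. Springer, 2013.
- [HTW] X. Hao, Q. Tang, L. Wei, On the maximum exceedance of a sequence of random variables over a renewal threshold. *J. Appl. Probab.* 46 (2009).
- [K1] D. Korshunov, On distribution tail of the maximum of a random walk. *Stochastic Process. Appl.* 72 (1997).
- [K2] D. Korshunov, On subexponential tails for the maxima of negatively driven compound renewal and Lévy processes. arXiv:1608.09004.
- [PZ] Z. Palmowski, B. Zwart, Tail asymptotics of the supremum of a regenerative process. *J. Appl. Probab.* 44 (2007).
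- [R] S. Resnick, *Extreme Values, Regular Variation, and Point Processes*. Springer, 1987.
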